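\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\co}{\mathfrak c}
\newcommand{\RR}{\mathbb R}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\sub}{\subseteq}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\cf}{\operatorname{cf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sierpi\'nski's statement $C_9$ does not imply $C_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent that some pointwise convergent sequence of real functions on a set of cardinality continuum converges uniformly on no uncountable set, while every real function on a set of reals of cardinality continuum is uniformly continuous on sets of every smaller cardinality. This settles a problem of Pol and Zakrzewski about two consequences of the Continuum Hypothesis. We also separate the versions of the two statements in which both cardinals involved are equal and lie strictly between $\aleph_1$ and the continuum.
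\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Among the propositions which Sierpi\'nski \cite{Si} deduced from the Continuum Hypothesis (CH) are the following two, quoted with his labels.

\begin{enumerate}
\item[$C_8$] Some continuous real function, defined on a set of reals of cardinality $\co$, has no uniformly continuous restriction to an uncountable set.
\item[$C_9$] Some pointwise convergent sequence of real functions, defined on a set of reals of cardinality $\co$, converges uniformly on no uncountable set.
\end{enumerate}

Sierpi\'nski knew that $C_8$ implies $C_9$. Whether the converse holds is the central problem of two papers by Pol and Zakrzewski \cite{pz1,pz2}, who point out that a footnote in \cite[p.~533]{kur} treats the statements as equivalent. The problem is left open in both papers.

For uncountable cardinals $\kappa\leq\lambda\leq\co$, Pol and Zakrzewski denote by $C_8(\lambda,\kappa)$ and $C_9(\lambda,\kappa)$ the statements obtained by writing $\lambda$ for $\co$, and ``set of cardinality $\kappa$'' for ``uncountable set''. They prove in \cite[Section 3]{pz1} that $C_8(\lambda,\kappa)$ always implies $C_9(\lambda,\kappa)$. They obtain the converse for $\kappa=\lambda=\aleph_1$, and for $\kappa=\lambda=\co$ if $\co$ is regular. They also show that $C_8$ and $C_9$ are equivalent if there is a Lusin set or a $\lambda'$-set of cardinality $\co$.

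An uncountable set $S\sub\baire$ is {\sl $\kappa$-$K$-Lusin} if every compact subset of $\baire$ contains fewer than $\kappa$ of its points, and {\sl $K$-Lusin} if this holds for $\kappa=\aleph_1$. By \cite[Theorem 2.3]{pz1}, which extends results of Sierpi\'nski and of Bartoszy\'nski and Halbeisen \cite{ba-ha}, $C_9(\lambda,\kappa)$ holds if and only if there is a $\kappa$-$K$-Lusin set of cardinality $\lambda$. The Cohen models contain Lusin sets of cardinality $\co$, so they satisfy both statements. The Miller model satisfies neither, by a theorem of Haberl, Szewczak and Zdomskyy \cite{hsz}.

\medskip

We prove that each of the following is consistent with ZFC.

\begin{itemize}
\item $C_9$ holds, and every function $f:E\to\RR$ with $E\sub\RR$, $|E|=\co$, is uniformly continuous on a set of cardinality $\kappa$, for each $\kappa<\co$. Here $\co$ may be $\aleph_2$, or arbitrarily large (Theorem \ref{main}).
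\item $C_9(\mu,\mu)$ holds, and every function $f:E\to\RR$ with $E\sub\RR$, $|E|=\mu$, is uniformly continuous on a set of cardinality $\mu$. Here $\mu$ may be the successor of any cardinal of uncountable cofinality, and $\co=\mu^+$ (Theorem \ref{diag}).
\end{itemize}

Hence the implication $C_9\Rightarrow C_8$ is independent of ZFC. The functions above need not be continuous. By the two equivalences of \cite{pz1}, we cannot allow $\kappa=\co$ in the first result, nor $\mu=\aleph_1$ or $\mu=\co$ in the second. For the cardinals $\aleph_n$ the picture is now complete: if $1\leq m\leq n<\omega$, then ZFC proves $C_9(\aleph_n,\aleph_m)\Rightarrow C_8(\aleph_n,\aleph_m)$ only when $n=1$ (cf. Corollary \ref{range}).

\medskip

Uniformly continuous restrictions will be added by finite approximations, a familiar method (cf. \cite{ars}). Applied carelessly, it bounds a large part of the $K$-Lusin set. We prevent this by letting the conditions also contain points of a countable set of limits of names along ultrafilters. Limits along ultrafilters have been used to preserve unbounded families by Miller \cite{mi} and by Goldstern, Mej\'ia and Shelah \cite{gms}.

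\medskip

Section \ref{sec:2} contains the tools common to both constructions. The two results are proved in Sections \ref{sec:3} and \ref{sec:4}, and Section \ref{sec:5} lists what remains open.

\medskip

Throughout, $\Omega=(\omega\cup\{\infty\})^\omega$ is the usual compactification of $\baire$, and $\Omega_\infty=\Omega\setminus\baire$. The closed subsets of $\Omega$ missing $\Omega_\infty$ are exactly the compact subsets of $\baire$. For $u\in2^{<\omega}$, $[u]$ is the corresponding cylinder in $\cantor$, and $F|n=\{x|n:x\in F\}$. If $\alpha$ belongs to a given club, $\alpha^+$ is the next element of that club. Standard facts about forcing can be found in \cite{kunen}. Names for reals are always nice names.

\section{Uniformly continuous restrictions and limits along ultrafilters}\label{sec:2}

Fix continuous maps $\pi,\rho:\cantor\to[0,1]$ such that $(\pi,\rho)$ maps $\cantor$ onto $[0,1]^2$. We shall force the following statement.

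\begin{enumerate}
\item[$U(\lambda,\kappa)$] If $E\sub\cantor$, $|E|=\lambda$ and $\pi$ is injective on $E$, then $\pi$ is injective on some compact set $K\sub\cantor$ with $|E\cap K|\geq\kappa$.
\end{enumerate}

\begin{lemma}\label{reduction}
If $\cf\lambda>\omega$ and $U(\lambda,\kappa)$ holds, then every real function on a set of reals of cardinality $\lambda$ is uniformly continuous on a set of cardinality $\kappa$. In particular, $C_8(\lambda,\kappa)$ fails.
\end{lemma}

\begin{proof}
After shrinking the domain and rescaling, the graph of the function lies in $[0,1]^2$. Form $E$ by choosing one preimage under $(\pi,\rho)$ of each point of the graph, and take $K$ from $U(\lambda,\kappa)$. The function $\rho\circ(\pi|K)^{-1}$ is continuous on the compact set $\pi(K)$, and it agrees with the given function on $\pi(E\cap K)$.
\end{proof}

Call $X\sub\cantor$ {\sl admissible}, with a distinguished countable set $D\sub X$, if $\pi(x)\neq\pi(y)$ whenever $x\in X\setminus D$, $y\in X$ and $x\neq y$. The poset $Q(X)$ consists of the pairs $q=(n,\langle F_i:i<l\rangle)$, where $n,l<\omega$, each $F_i$ is a non-empty finite subset of $X$, and
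$$
\pi([x|n])\cap\pi([y|n])=\emptyset\quad\hbox{for distinct }x,y\in F_i .
$$
We call $n$ the {\sl level} of $q$. A condition $r=(N,\langle H_i:i<l'\rangle)$ extends $q$ if $N\geq n$, $l'\geq l$, and $F_i\sub H_i$ and $F_i|n=H_i|n$ for $i<l$.

We say that $q$ is {\sl near} $r$ if $N\geq n$, $l'\geq l$, and for $i<l$
$$
F_i|n=H_i|n,\qquad F_i|N\sub H_i|N,\qquad F_i\cap D\sub H_i .
$$
The {\sl stem} of $q$ is $(n,\langle(F_i|n,F_i\cap D):i<l\rangle)$.

\begin{lemma}\label{near}
Let $X$ be admissible.
\begin{enumerate}
\item A condition $r$ and finitely many conditions near $r$ have a common extension. Consequently, $Q(X)$ is $\sigma$-centered.
\item $Q(X)$ adds compact sets $K_i$, $i<\omega$, covering $X$, on each of which $\pi$ is injective, also in all further extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_i'$ be the union of the $i$th sets of all these conditions, including $r$. Then $H_i'\cap D=H_i\cap D$, so $\pi$ is injective on $H_i'$. Hence $(N',\langle H'_i:i<l'\rangle)$ is a condition for large $N'$. It is a common extension, because $H_i'|N=H_i|N$. There are countably many stems, and conditions with the same stem are near each other.

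(2) Let $K_i$ be the closure of the union of the $i$th sets of the conditions in the generic filter. Any condition can be extended by appending a set $\{x\}$, so $X\sub\bigcup_iK_i$. Given distinct $z,z'\in K_i$, take a condition in the filter with $l>i$ and $z|n\neq z'|n$. Then $z$ and $z'$ lie in different cylinders $[x|n]$, $x\in F_i$, so $\pi(z)\neq\pi(z')$.
\end{proof}

If $X\sub X'$, then two conditions of $Q(X)$ that are compatible in $Q(X')$ are compatible in $Q(X)$: delete the superfluous points from a common extension. In our iterations $X$ will be given by an indexed family of names, and we represent its points by their indices. Thus all conditions are finite objects of the ground model.

\medskip

Let $B$ be a complete subalgebra of a complete Boolean algebra $B'$, and let $G$ be generic on $B$. An element of $B'$ is {\sl $G$-positive} if it is compatible with every member of $G$, that is, if its projection to $B$ belongs to $G$. If the join of a ground model set is $G$-positive, then so is some member of the set.

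Let $U$ be an ultrafilter on $B'$, possibly in an extension, and let $\dot x$ be a $B'$-name for a point of $\cantor$ or $\Omega$. Then $\lim_U\dot x$ is the unique point such that $\bv{\dot x\in W}\in U$ for all its basic clopen neighbourhoods $W$.

Suppose that we are given $B'$-names $\dot s_\xi$, $\xi\in I$, for points of $\Omega$. The set $I$ will always contain a dummy index $*$, with $s_*=(\infty,\infty,\ldots)$. We say that $U$ {\sl catches} $(b,\xi)$ if
$$
b\in U\quad\hbox{and}\quad{\textstyle\lim_U}\,\dot s_\xi\in\Omega_\infty .
$$
An {\sl $I$-frame} for $B\sub B'$ is a $B$-name for a sequence $(U_n)_{n<\omega}$ of ultrafilters on $B'$, each containing $G$, such that every pair $(b,\xi)$ with $b$ $G$-positive and $\xi\in I$ is caught by infinitely many $U_n$. A frame for a poset and a complete suborder of it means a frame for their completions.

To verify the catching requirement it suffices to check that
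\begin{equation}\label{criterion}
\begin{gathered}
\hbox{for all $b\neq0$, $\xi\in I$ and $n_0$, some non-zero $a\in B$ forces}\\
\hbox{that $(b,\xi)$ is caught by some $U_n$ with $n\geq n_0$.}
\end{gathered}
\end{equation}
Indeed, if $a_0\in B$ is compatible with $b$, then \eqref{criterion} applied to $b\wedge a_0$ gives $a\leq a_0$.

\begin{lemma}\label{step}
If $\dot Q$ is a $B$-name for a $\sigma$-centered poset, then $B\sub B*\dot Q$ has a $\{*\}$-frame. If $Q=\omega^{<\omega}$ is the Cohen forcing and $s_\xi$ is its generic real, then there is a $\{*,\xi\}$-frame.
\end{lemma}

\begin{proof}
In $V[G]$, list countably many centered sets covering $Q$, each infinitely often. Let $U_n$ contain $G$ and all $(1,\dot q)$ such that the value of $\dot q$ lies in the $n$th set. In the Cohen case use the singletons $\{\sigma\}$, and put into $U_n$ also the elements $\bv{\dot s_\xi(|\sigma|)>k}$, $k<\omega$.
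\end{proof}

The next lemma composes frames along a chain.

\begin{lemma}\label{compose}
Let $(B_i)_{i\leq\theta}$, $\theta\geq1$, be an increasing chain of complete subalgebras of $B_\theta$, with $\bigcup_{j<i}B_j$ dense in $B_i$ for limit $i$. Let $(\dot U_{i,n})_n$ be an $I_i$-frame for $B_i\sub B_{i+1}$, and let $G$ be generic on $B_0$. In any model containing $V[G]$ one can assign to each $f:\theta\to\omega$ an ultrafilter $U_f\supseteq U_{0,f(0)}$ on $B_\theta$ with the following property.

For each $G$-positive $b\in B_\theta$ and each $\xi\in\bigcup_iI_i$, there are an infinite set $N\sub\omega$ in $V[G]$ and a finite partial function $\sigma$ from $\theta\setminus\{0\}$ to $\omega$ such that $U_f$ catches $(b,\xi)$ whenever $f(0)\in N$ and $\sigma\sub f$.
\end{lemma}

\begin{proof}
Put $U_f\cap B_1=U_{0,f(0)}$. For $i\geq1$, the map $b\mapsto\bv{b\in\dot U_{i,f(i)}}$ is a homomorphism from $B_{i+1}$ to $B_i$ which is the identity on $B_i$. Let $U_f\cap B_{i+1}$ be the preimage of $U_f\cap B_i$ under this map. At limit stages take any ultrafilter extending the earlier ones.

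We prove the property for $b\in B_i$ and $\xi\in\bigcup_{j<i}I_j$ by induction on $i$, with $\operatorname{dom}\sigma\sub i$. For $i=1$ it is the definition of a frame. For limit $i$, replace $b$ by a smaller $G$-positive element of some $B_j$, $j<i$.

Let $b\in B_{i+1}$, $i\geq1$, and suppose first that $\xi\in I_i$. The projection of $b$ to $B_i$ is $G$-positive and lies below the join of the elements
$$
b_{n,m}=\bv{\,b\wedge\bv{\dot s_\xi(m)>k}\in\dot U_{i,n}\hbox{ for all }k\,}\in B_i .
$$
So some $b_{n,m}$ is $G$-positive. Apply the inductive hypothesis to $(b_{n,m},*)$ and add the value $\sigma(i)=n$. If $\xi\notin I_i$, choose $n$ such that $b_n=\bv{b\in\dot U_{i,n}}$ is $G$-positive, apply the hypothesis to $(b_n,\xi)$, and again add $\sigma(i)=n$.
\end{proof}

\section{$K$-Lusin sets of cardinality $\co$ and statement $C_8(\co,\kappa)$}\label{sec:3}

\begin{theorem}\label{main}
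Let $\lambda>\aleph_1$ be a regular cardinal such that $\lambda^{<\lambda}=\lambda$ and $\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$. There is a cofinality preserving extension in which $\co=\lambda$, there is a $K$-Lusin set of cardinality $\co$, and $U(\co,\kappa)$ holds for every $\kappa<\co$.

In this extension $C_9$ holds, while $C_8(\co,\kappa)$ fails for every uncountable $\kappa<\co$. In particular, $C_8$ fails.
\end{theorem}

Under GCH the hypothesis is met by every regular $\lambda>\aleph_1$ which is not the successor of a cardinal of countable cofinality.

We first prepare the ground model by adding a form of the ``square with built-in diamond'' of Gray \cite{gray} and of Abraham, Shelah and Solovay \cite{ass}. We include the standard argument for the form we need.

\begin{lemma}\label{square}
There is a poset of cardinality $\lambda$ which adds no sequences of ordinals of length less than $\lambda$, and adds a sequence $(g_\beta)_{\beta<\lambda}$ such that:
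\begin{enumerate}
\item either $g_\beta=\emptyset$, or $\beta$ is a limit ordinal and $g_\beta$ maps a club $\Gamma_\beta$ of $\beta$ into $\lambda$;
\item if $\delta<\beta$ is a limit point of $\Gamma_\beta$, then $g_\delta=g_\beta|\delta$;
\item if $g$ maps a club of $\lambda$ into $\lambda$, and $\kappa<\lambda$ is an infinite cardinal, then $g_\beta\sub g$ for some $\beta$ with $|\Gamma_\beta|=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are the sequences $(g_\beta)_{\beta\leq\gamma}$, $\gamma<\lambda$, satisfying (1) and (2), ordered by end-extension. Any condition can be prolonged by empty functions.

Let $p_0$ force that $\dot g$ maps a closed unbounded set $\dot\Gamma\sub\lambda$ into $\lambda$, and let $O_i$, $i<\kappa$, be dense open sets. We define decreasing conditions $p_i$, $i\leq\kappa$, with last indices $\gamma_i$. Choose $p_{i+1}\in O_i$ deciding $\alpha_i=\min(\dot\Gamma\setminus\gamma_i)$ and $a_i=\dot g(\alpha_i)$, with $\gamma_{i+1}>\alpha_i$. For limit $i$ let $\gamma_i=\sup_{j<i}\gamma_j$, and append $g_{\gamma_i}=\{(\alpha_j,a_j):j<i\}$ to $\bigcup_{j<i}p_j$.

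For limit $j<i$, the condition $p_j$ forces $\gamma_j\in\dot\Gamma$, so $\alpha_j=\gamma_j$. Hence the domain of $g_{\gamma_i}$ is a club of $\gamma_i$ and (2) holds, so $p_i$ is a condition. Finally, $p_\kappa$ lies in all $O_i$ and forces $g_{\gamma_\kappa}\sub\dot g$. This proves both the distributivity and (3).
\end{proof}

This forcing preserves cofinalities and the hypotheses on $\lambda$. We take the resulting model as our ground model $V$. Since $|H(\lambda)|=\lambda$, we may regard the values of the functions in Lemma \ref{square} as elements of $H(\lambda)$.

\medskip

We define a finite support iteration $(P_\beta)_{\beta\leq\lambda}$, with generic filters $G_\beta$ and extensions $V_\beta$. Some limit ordinals will be declared {\sl active}, and $\Xi$ denotes the set of all other ordinals below $\lambda$. At each $\xi\in\Xi$ we add a Cohen real $s_\xi\in\baire$. Since $s_\xi$ is unbounded over $V_\xi$,
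\begin{equation}\label{cohen}
\hbox{every closed subset of $\Omega$ coded in $V_\xi$ and containing $s_\xi$ meets $\Omega_\infty$.}
\end{equation}

Let $\alpha<\beta\leq\lambda$, with $\beta$ a limit ordinal, let $x\in\cantor\cap V_\beta$, and let $D\sub\cantor$ be a countable set in $V_\alpha$. We say that $x$ is {\sl tied to $D$ on $[\alpha,\beta)$} if $D\times\Omega_\infty$ meets every closed set $F\sub\cantor\times\Omega$ which is coded in $V_\alpha$ and contains $(x,s_\xi)$ for some $\xi\in\Xi\cap[\alpha,\beta)$. By compactness, this is absolute between $V_\beta$ and its extensions. Taking $F=L\times\Omega$ and $\xi=\alpha+1$, we see that in this case
\begin{equation}\label{tied}
\hbox{every closed $L\sub\cantor$ coded in $V_\alpha$ and containing $x$ meets $D$.}
\end{equation}

An ordinal $\beta$ is active if $g_\beta\neq\emptyset$ and $g_\beta(\alpha)=(\dot D,\dot x_\alpha)$ for $\alpha\in\Gamma_\beta$, where:
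\begin{enumerate}[(a)]
\item $\dot D$ does not depend on $\alpha$ and is a $P_{\min\Gamma_\beta}$-name for a countable subset of $\cantor$, given with an enumeration;
\item $\dot x_\alpha$ is a $P_{\alpha^+}$-name for a point of $\cantor$;
\item $P_\beta$ forces that $\pi(x_\alpha)\notin V_\alpha$ and that $x_\alpha$ is tied to $D$ on $[\alpha,\beta)$.
\end{enumerate}
By (a)--(c), the set $X_\beta=D\cup\{x_\alpha:\alpha\in\Gamma_\beta\}$ is admissible, and at stage $\beta$ we force with $Q(X_\beta)$.

The iteration is ccc and $|P_\beta|\leq|\beta|+\aleph_0$. Hence there are fewer than $\lambda$ names for reals in $P_\beta$ if $\beta<\lambda$, and $\co=\lambda$ in $V_\lambda$. We shall prove that $U(\lambda,\kappa)$ holds in $V_\lambda$, and then that $\{s_\xi:\xi\in\Xi\}$ is $K$-Lusin.

\begin{lemma}\label{anchor}
For each $\alpha<\lambda$ and each $P_\lambda$-name $\dot x$ for a point of $\cantor$, there is a $P_\alpha$-name $\dot D$ for a countable set such that $x$ is forced to be tied to $D$ on $[\alpha,\lambda)$.
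\end{lemma}

\begin{proof}
Work in $V_\alpha$. Apply Lemma \ref{compose} to the completions of $P_\eta$, $\alpha\leq\eta\leq\lambda$, with the frames of Lemma \ref{step}. Call a closed set $F\sub\cantor\times\Omega$ relevant if $b=\bv{(\dot x,\dot s_\xi)\in\dot F}$ is $G_\alpha$-positive for some $P_\alpha$-name $\dot F$ for $F$ and some $\xi\in\Xi\setminus\alpha$. For each relevant $F$ fix such a pair $(b,\xi)$, and a finite function $\sigma_F$ such that $U_f$ catches $(b,\xi)$ whenever $\sigma_F\sub f$.

The union $J$ of the domains of the functions $\sigma_F$ has cardinality at most $2^{\aleph_0}$. So $\omega^J$ is separable, by the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{eng}. Thus there are functions $f_n$, $n<\omega$, such that each $\sigma_F$ is contained in one of them. Let $D=\{\lim_{U_{f_n}}\dot x:n<\omega\}$.

If $\sigma_F\sub f_n$ and $U=U_{f_n}$, then $(\lim_U\dot x,\lim_U\dot s_\xi)\in F$. Otherwise a basic neighbourhood $W$ of this point misses $F$, as forced by some $a\in G_\alpha$. Then $a$, $b$ and $\bv{(\dot x,\dot s_\xi)\in W}$ belong to $U$ and have meet $0$. So every relevant $F$ meets $D\times\Omega_\infty$, as required.
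\end{proof}

\begin{proposition}\label{kill}
$U(\lambda,\kappa)$ holds in $V_\lambda$ for every $\kappa<\lambda$.
\end{proposition}

\begin{proof}
We may assume that $\cf\kappa>\omega$, since otherwise $\kappa^+\leq\kappa^{\aleph_0}<\lambda$. Let $\dot E$ name a set of cardinality $\lambda$ on which $\pi$ is injective. For $\alpha<\lambda$ choose a name $\dot y_\alpha$ for a point of $E$ with $\pi(y_\alpha)\notin V_\alpha$, and let $\dot D_\alpha$ be given by Lemma \ref{anchor}. If $\cf\alpha>\omega$, then $\dot D_\alpha$ is a $P_{\alpha'}$-name for some $\alpha'<\alpha$. By Fodor's lemma and the count of names, there are $\alpha_0<\lambda$, a $P_{\alpha_0}$-name $\dot D$ and a stationary set $T$ with $\dot D_\alpha=\dot D$ for $\alpha\in T$.

For $\alpha\geq\alpha_0$ put $\alpha^*=\min(T\setminus\alpha)$ and $\dot x_\alpha=\dot y_{\alpha^*}$. Then $x_\alpha$ is tied to $D$ on $[\alpha,\lambda)$. Indeed, let $F$ be closed and coded in $V_\alpha$, and let $(x_\alpha,s_\xi)\in F$, $\xi\geq\alpha$. If $\xi\geq\alpha^*$, we use the choice of $D_{\alpha^*}$. If $\xi<\alpha^*$, then \eqref{tied} at $\alpha^*$ gives $d\in D$ with $(d,s_\xi)\in F$, and we apply \eqref{cohen} to the section of $F$ at $d$.

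Take a club $\Gamma\sub\lambda\setminus\alpha_0$ such that $\dot x_\alpha$ is a $P_{\alpha^+}$-name for $\alpha\in\Gamma$, and put $g(\alpha)=(\dot D,\dot x_\alpha)$ on $\Gamma$. There is $\beta$ with $g_\beta\sub g$ and $|\Gamma_\beta|=\kappa$. This $\beta$ is active, and $X_\beta$ contains $\kappa$ points of $E$. One of the compact sets of Lemma \ref{near}(2) contains $\kappa$ of them.
\end{proof}

Let $S\sub\baire$ and $Y\sub(\cantor)^k$, $k\geq0$. Call $Y$ {\sl $S$-small} if every closed set $F\sub(\cantor)^k\times\Omega$ disjoint from $Y\times\Omega_\infty$ meets $Y\times\{s\}$ for only countably many $s\in S$. Equivalently, if $A\sub Y\times S$ has uncountable projection to $S$, then $\overline A$ meets $Y\times\Omega_\infty$.

For uncountable $S$, the one-point space $(\cantor)^0$ is $S$-small exactly when $S$ is $K$-Lusin. Smallness is preserved by countable unions, by permutations of coordinates and, as one sees by taking sections, by products with a singleton.

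\begin{lemma}\label{preserve}
If $X$ is admissible and $Y\times X^m$ is $S$-small for every $m$, then $Y$ remains $S$-small after forcing with $Q(X)$.
\end{lemma}

\begin{proof}
Let $\dot F$ be forced to be closed and disjoint from $Y\times\Omega_\infty$. Suppose that for uncountably many $s\in S$ there are $y_s\in Y$ and a condition $q_s$ forcing $(y_s,s)\in\dot F$. We may assume that all $q_s$ have the same stem $(n,\langle(t_i,D_i):i<l\rangle)$. Then $q_s$ is determined by the tuple $z_s\in X^m$ which lists, for $i<l$ and $u\in t_i$, the unique point of its $i$th set in $[u]$.

The closure of the set of triples $(y_s,z_s,s)$ contains a point $(y,z,w)$ of $Y\times X^m\times\Omega_\infty$. The tuple $z$ determines a condition $q$ with the same $n$ and $t_i$, whose $i$th set contains $D_i$. Extend $q$ to a condition $r$ forcing that some basic neighbourhood $W$ of $(y,w)$ misses $\dot F$. Choose $s$ such that $(y_s,s)\in W$ and each coordinate of $z_s$ agrees with that of $z$ up to the level of $r$. Then $q_s$ is near $r$, hence compatible with $r$, a contradiction.
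\end{proof}

Let $S_\beta=\{s_\xi:\xi\in\Xi\cap\beta\}$. For active $\gamma$, with the associated $D$ and $x_\alpha$, and for any $\beta\leq\lambda$, put
$$
X_\gamma(\beta)=\bigcup\{D\cup\{x_\alpha\}:\alpha\in\Gamma_\gamma,\ \alpha^+<\beta\}\in V_\beta .
$$
These sets increase continuously with $\beta$, each difference $X_\gamma(\beta+1)\setminus X_\gamma(\beta)$ is countable, and $X_\gamma(\beta)=X_\gamma$ for $\beta\geq\gamma$. In the next proposition it is essential that the ordinals $\gamma_j$ may exceed $\beta$.

\begin{proposition}\label{small}
Let $\beta\leq\lambda$, and let $\gamma_1,\ldots,\gamma_k$, $k\geq0$, be active ordinals, not necessarily distinct. Then $Y(\beta)=\prod_{j}X_{\gamma_j}(\beta)$ is $S_\beta$-small in $V_\beta$.
\end{proposition}

\begin{proof}
We use induction on $\beta$, for all finite sequences at once. The case $\beta=0$ is trivial.

\smallskip

{\sl From $\beta$ to $\beta+1$.} By the closure properties of smallness, it suffices to show that all products $Y(\beta)$ are $S_\beta$-small in $V_{\beta+1}$. If $\beta$ is active, this follows from Lemma \ref{preserve}, because $X_\beta=X_\beta(\beta)$ is one of the permitted factors. Otherwise the iterand is countable. Then every subset of $Y(\beta)\times S_\beta$ in $V_{\beta+1}$ is a countable union of sets from $V_\beta$, and the second form of the definition applies.

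\smallskip

{\sl Limit $\beta$ of countable cofinality.} Let $\beta_n$ increase to $\beta$. Since supports are finite, any $A\sub Y(\beta)\times S_\beta$ in $V_\beta$ is a union of sets $A_n\in V_{\beta_n}$ with $A_n\sub Y(\beta_n)\times S_{\beta_n}$. If $A$ has uncountable projection, so does some $A_n$. The closure of that $A_n$ meets $Y(\beta_n)\times\Omega_\infty$.

\smallskip

{\sl Limit $\beta$ of uncountable cofinality.} Let $F$ be a closed set coded in $V_\beta$ and disjoint from $Y(\beta)\times\Omega_\infty$. Call $j$ {\sl live} if $\Gamma_{\gamma_j}\cap\beta$ is unbounded in $\beta$. By Lemma \ref{square}(2), $g_{\gamma_j}|\beta=g_\beta$ for all live $j$. So all live factors are the same set $D\cup\{x_\alpha:\alpha\in\Gamma_\beta\}$.

Choose $\delta<\beta$ such that $F$ is coded in $V_\delta$ and $X_{\gamma_j}(\delta)=X_{\gamma_j}(\beta)$ for all $j$ which are not live. If some $j$ is live, let $\delta$ also be a limit point of $\Gamma_\beta$. We claim that if $y\in Y(\beta)$, $\xi\in\Xi\cap\beta$ and $(y,s_\xi)\in F$, then $(y',s_\xi)\in F$ for some $y'\in Y(\delta)$.

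If $y\notin Y(\delta)$, let $\alpha\geq\delta$ be the largest ordinal such that $x_\alpha$ occurs as a live coordinate of $y$. Write $y[z]$ for the result of replacing these occurrences by $z\in\cantor$. The other coordinates of $y$ belong to $V_\alpha$, so the closed set
$$
F'=\{(z,w):(y[z],w)\in F\}
$$
is coded in $V_\alpha$. It contains $(x_\alpha,s_\xi)$. It misses $D\times\Omega_\infty$, since $y[d]\in Y(\beta)$ for $d\in D$. By (c) we must have $\xi<\alpha$. But then $\{z:(z,s_\xi)\in F'\}$ is coded in $V_\alpha$, and \eqref{tied} gives $d\in D$ with $(y[d],s_\xi)\in F$. Finitely many such replacements prove the claim.

The section of $F$ at $y'$ is coded in $V_\delta$ and misses $\Omega_\infty$, so $\xi<\delta$ by \eqref{cohen}. The inductive hypothesis at $\delta$ now leaves only countably many possibilities for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{small}, with $\beta=\lambda$ and $k=0$, says that $S_\lambda$ is $K$-Lusin in $V_\lambda$. This set has cardinality $\lambda=\co$, so $C_9$ holds. The remaining assertions follow from Proposition \ref{kill} and Lemma \ref{reduction}.
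\end{proof}

\section{Statements $C_8(\mu,\mu)$ and $C_9(\mu,\mu)$ below the continuum}\label{sec:4}

\begin{theorem}\label{diag}
Assume GCH, and let $\mu=\nu^+$, where $\cf\nu>\omega$. There is a ccc extension in which $\co=\mu^+$, there is a $\mu$-$K$-Lusin set of cardinality $\mu$, and $U(\mu,\mu)$ holds. In this extension $C_9(\mu,\mu)$ holds and $C_8(\mu,\mu)$ fails.
\end{theorem}

Here the sets treated at different stages may overlap in $\mu$ points, and the argument of Proposition \ref{small} is no longer available. Instead we shall carry a coherent system of frames through the iteration. The following lemma takes a frame across one iterand.

\begin{lemma}\label{across}
Let $(U_n)$ be an $I$-frame for $B\sub B'$. Let $\dot D,\dot X$ be $B$-names, and let $\dot X'$ be a $B'$-name for a set which is admissible with distinguished set $D\sub X$. Assume that either $X'=X$ is forced, or $X'=X\cup\{x\}$ and $x\notin X$ are forced, where $B$ forces $\lim_{U_n}\dot x\in D$ for all $n$.

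Then $B*Q(\dot X)$ is a complete suborder of $B'*Q(\dot X')$, and this pair has an $I$-frame $(U_n')$ with $U_n\sub U_n'$ for all $n$.
\end{lemma}

\begin{proof}
We treat the second case; in the first, omit all references to $x$. The inclusion preserves incompatibility, by the remark following Lemma \ref{near}. We consider only the dense set of conditions $(b,\dot q)$ in which each point of $\dot q$ is given either by $\dot x$ or by a $B$-name, and $b$ decides the level of $\dot q$ and the restrictions of its points to that level.

Let $G*H$ be generic on $B*Q(\dot X)$, and let $d_n=\lim_{U_n}\dot x$. If $b\in U_n$, evaluate the $B$-names in $\dot q$ by $G$ and replace $\dot x$ by $d_n$. The restrictions to the level of $\dot q$ are those decided by $b$, so the result is a condition $q^n\in Q(X)$. Put
$$
\Phi_n=\{(b,\dot q):b\in U_n,\ q^n\in H\}.
$$

This set is centered. Indeed, given finitely many $(b_j,\dot q_j)\in\Phi_n$, take $r\in H$ below all $q_j^n$, of level $N$, and a $B$-name $\dot r$ for it. Let $a\in G$ force that $\dot r$ has level $N$ and extends all $\dot q_j^n$, and let $a$ also decide $\dot d_n|N$. The element
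$$
a\wedge\bigwedge_jb_j\wedge\bv{\dot x|N=d_n|N}
$$
belongs to $U_n$, so it is non-zero. It forces that every $\dot q_j$ is near $\dot r$, and Lemma \ref{near}(1) applies.

The filter generated by $\Phi_n$ contains $U_n$ and $G*H$. Let $U_n'$ be an ultrafilter extending it. Given $(b,\dot q)$, $\xi\in I$ and $n_0$, choose $n\geq n_0$ and a non-zero $a\in B$ forcing that $U_n$ catches $(b,\xi)$. Then $(a,\dot q^n)$ forces $(b,\dot q)\in\Phi_n$. It follows that every extension of $(a,\dot q^n)$ in $B*Q(\dot X)$ is compatible with $(b,\dot q)$, so the suborder is complete. It also follows that $(a,\dot q^n)$ forces $U'_n$ to catch $((b,\dot q),\xi)$, which is \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
Let $P_0$ be the finite support product adding Cohen reals $s_\xi\in\baire$, $\xi<\mu$. Let $R$ be the poset of finite partial functions from $\nu$ to $\omega$. We define a finite support iteration $(P_\gamma)_{\gamma\leq\mu^+}$ with
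$$
P_{\gamma+1}=(P_\gamma\times R)*Q(\dot X_\gamma),\qquad|P_\gamma|\leq\mu\quad(\gamma<\mu^+).
$$
At stage $\gamma$, the usual bookkeeping supplies a $P_\gamma$-name $\dot E_\gamma$ for a subset of $\cantor$ of cardinality $\mu$ on which $\pi$ is injective. By GCH and the ccc, we can arrange that every such set of the final model is some $E_\gamma$.

\medskip

{\sl The inductive requirements.} For each $\gamma<\mu^+$ fix a continuous increasing sequence $(A^\gamma_\delta)_{\delta<\mu}$ of sets of cardinality at most $\nu$, with union $\gamma$. At stage $\gamma$ we shall choose a club $\Gamma_\gamma\sub\mu$, a set $T_\gamma\sub\Gamma_\gamma$, and names for the admissible set
$$
X_\gamma=D_\gamma\cup\{x_{\gamma,\alpha}:\alpha\in T_\gamma\}.
$$
Put $X_\gamma(\delta)=D_\gamma\cup\{x_{\gamma,\alpha}:\alpha\in T_\gamma\cap\delta\}$.

Call a pair $(A,\delta)$ {\sl closed} if $\delta<\mu$, $A\sub\mu^+$, $|A|\leq\nu$, and
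$$
\delta\in\Gamma_\eta\quad\hbox{and}\quad A\cap\eta=A^\eta_\delta\qquad\hbox{for all }\eta\in A .
$$
For such a pair, $P(A,\delta)$ consists of the conditions whose $P_0$-part is supported in $\delta$, whose remaining support lies in $A$, and which use at each $\eta\in A$ only indices of points of $X_\eta(\delta)$. This poset has cardinality at most $\nu$, so it has at most $\nu^{\aleph_0}=\nu$ names for reals. Write $P^\gamma_\delta=P(A^\gamma_\delta\cup\{\gamma\},\delta)$.

We require the following for all $\delta\in\Gamma_\gamma$, with $\delta^+$ computed in $\Gamma_\gamma$.
\begin{enumerate}
\item The pair $(A^\gamma_\delta,\delta)$ is closed, and the points of $X_\gamma(\delta)$ are given by $P(A^\gamma_\delta,\delta)\times R$-names.
\item $P^\gamma_\delta$ is a complete suborder of $P_{\gamma+1}$.
\item A $(\{*\}\cup[\delta,\delta^+))$-frame $(U^\gamma_{\delta,n})_n$ for $P^\gamma_\delta\sub P^\gamma_{\delta^+}$ has been chosen.
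\item It is forced that $U^\eta_{\delta,n}\sub U^\gamma_{\delta,n}$ for all $\eta\in A^\gamma_\delta$ and $n<\omega$.
\end{enumerate}

Assume that these hold at all stages below $\gamma$, and let $(A,\delta)$ be closed, with $A\sub\gamma$. Then $P(A,\delta)$ is a finite support iteration of $\sigma$-centered posets along $A$, over the first $\delta$ Cohen reals, and the posets $P^\eta_\delta$, $\eta\in A$, are initial segments of it.

Moreover, $P(A,\delta)$ is a complete suborder of $P_\gamma$. This is clear if $A$ is empty or has a maximum. Otherwise any $p\in P_{\sup A}$ lies in some $P_{\eta+1}$, $\eta\in A$, and has a reduction $p'\in P^\eta_\delta$ by (2). If $r\in P(A,\delta)$ extends $p'$, take a common extension of $p$ and $r|(\eta+1)$ in $P_{\eta+1}$, and append the rest of $r$. So $p'$ is a reduction of $p$ to $P(A,\delta)$.

Let $\Delta$ be the set of $\delta<\mu$ for which $(A^\gamma_\delta,\delta)$ is closed. Any two filtrations of an ordinal $\eta<\gamma$ agree on a club, so a diagonal intersection shows that $\Delta$ is a club. The posets
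$$
P^-_\delta=P(A^\gamma_\delta,\delta)\times R,\qquad\delta\in\Delta,
$$
form a continuous chain of complete suborders, with union $P_\gamma\times R$.

\medskip

{\bf Claim.} For $\delta<\delta'$ in $\Delta$, there is a $(\{*\}\cup[\delta,\delta'))$-frame $(U_n)$ for $P^-_\delta\sub P^-_{\delta'}$ such that $U^\eta_{\delta,n}\sub U_n$ for all $\eta\in A^\gamma_\delta$ and $n<\omega$.

\medskip

To prove the Claim, put $A=A^\gamma_\delta$ and
$$
\Gamma=[\delta,\delta']\cap\bigcap_{\eta\in A}\Gamma_\eta,\qquad A(\alpha)=\bigcup_{\eta\in A}(A^\eta_\alpha\cup\{\eta\})\quad(\alpha\in\Gamma).
$$
The set $\Gamma$ is closed and contains $\delta$ and $\delta'$. If $\eta<\zeta$ are in $A$, then $\eta\in A^\zeta_\beta$ for all $\beta\geq\delta$. So (1) gives $\Gamma_\zeta\setminus\delta\sub\Gamma_\eta$, and $A^\eta_\beta=A^\zeta_\beta\cap\eta$ for $\beta\in\Gamma_\zeta\setminus\delta$. Consequently the pairs $(A(\alpha),\alpha)$ are closed, and the posets $P(A(\alpha),\alpha)$, $\alpha\in\Gamma$, form a continuous chain starting with $P(A,\delta)$.

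We find frames for the steps of this chain. Let $\alpha<\alpha'$ be consecutive in $\Gamma$. If $A=\emptyset$, then $\alpha'=\alpha+1$ and we use Lemma \ref{step}. Otherwise let $\alpha_\eta$ be the successor of $\alpha$ in $\Gamma_\eta$. The ordinals $\alpha_\eta$ are non-decreasing in $\eta\in A$. Their supremum belongs to every $\Gamma_\eta$, so it equals $\alpha'$. Since conditions are finite, we have the increasing unions
$$
P(A(\alpha),\alpha)=\bigcup_{\eta\in A}P^\eta_\alpha,\qquad P(A(\alpha'),\alpha')=\bigcup_{\eta\in A}P^\eta_{\alpha_\eta}.
$$
For fixed $n$, the ultrafilters $U^\eta_{\alpha,n}$ increase with $\eta\in A$, by (4). Extend their union to an ultrafilter on the completion of $P(A(\alpha'),\alpha')$. These ultrafilters form a $(\{*\}\cup[\alpha,\alpha'))$-frame. Indeed, they contain the generic filter on $P(A(\alpha),\alpha)$. Also, below any positive element there is a positive condition, which lies in $P^\eta_{\alpha_\eta}$ for all large $\eta\in A$, and any $\xi\in[\alpha,\alpha')$ is less than $\alpha_\eta$ for all large $\eta\in A$. So (3) applies.

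The set $A(\delta')$ is an initial segment of $A^\gamma_{\delta'}$. We can therefore prolong the chain from $P(A(\delta'),\delta')$ to $P(A^\gamma_{\delta'},\delta')$ by a finite support iteration of $\sigma$-centered posets, with the frames of Lemma \ref{step}. The whole chain has length $\theta<\mu$, so $|\theta|\leq\nu$.

Let $G\times G_R$ be generic on $P^-_\delta$. Using an injection of $\omega\times\theta$ into $\nu$, define $f_n:\theta\to\omega$ by putting $f_n(0)=n$ and reading the other values from $G_R$. For any infinite $N\sub\omega$ in $V[G]$ and any finite partial function $\sigma$ from $\theta\setminus\{0\}$ to $\omega$, infinitely many $n\in N$ satisfy $\sigma\sub f_n$, by genericity.

Let $U_{f_n}$ be given by Lemma \ref{compose}, and extend $U_{f_n}\cup G_R$ to an ultrafilter $U_n$ on the completion of $P^-_{\delta'}$. Every $(G\times G_R)$-positive element lies above a pair $(p,r)$ with $p$ $G$-positive and $r\in G_R$. Hence $(U_n)$ is a frame. As $f_n(0)=n$, the ultrafilter $U_n$ contains the $n$th ultrafilter of the first step of the chain, and so it contains all $U^\eta_{\delta,n}$, $\eta\in A$. The Claim is proved.

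\medskip

{\sl The choice of $X_\gamma$.} For $\delta\in\Delta$ choose a $P_\gamma\times R$-name $\dot x_\delta$ for a point of $E_\gamma$ such that $\pi(x_\delta)$ is not in the $P^-_\delta$-extension. This is possible, as that extension has at most $\nu$ reals. Take a club $\Delta'\sub\Delta$ such that $\dot x_\delta$ is a $P^-_{\delta^+}$-name for all $\delta\in\Delta'$, with $\delta^+$ computed in $\Delta'$. For $\delta\in\Delta'$, apply the Claim to $\delta<\delta^+$, and let $\dot D^\delta$ be a $P^-_\delta$-name for the sequence $(\lim_{U_n}\dot x_\delta)_n$.

If $\delta$ is a limit point of $\Delta'$ of uncountable cofinality, then $\dot D^\delta$ is a $P^-_{\delta_0}$-name for some $\delta_0\in\Delta'\cap\delta$. These $\delta$ form a stationary set, since $\mu>\aleph_1$. By Fodor's lemma and the count of names, both $\delta_0$ and $\dot D^\delta$ are constant on a stationary set $T_\gamma$. Let $D_\gamma$ be the range of this common sequence, and put $\Gamma_\gamma=\Delta'\setminus\delta_0$ and $\dot x_{\gamma,\delta}=\dot x_\delta$ for $\delta\in T_\gamma$.

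Then $X_\gamma$ is admissible, it contains $\mu$ points of $E_\gamma$, and (1) holds. For $\delta\in\Gamma_\gamma$, Lemma \ref{across} applies to $P^-_\delta\sub P^-_{\delta^+}$ and $X_\gamma(\delta)\sub X_\gamma(\delta^+)$. It shows that $P^\gamma_\delta$ is a complete suborder of $P^\gamma_{\delta^+}$, and it provides frames satisfying (3) and (4). The chain $(P^\gamma_\delta)_{\delta\in\Gamma_\gamma}$ is continuous and has union $P_{\gamma+1}$, so (2) follows. This completes the construction.

\medskip

{\sl The final model.} Clearly $\co=\mu^+$, and $U(\mu,\mu)$ holds by Lemma \ref{near}(2) and the bookkeeping.

Let $\dot h$ name an element of $\baire$. It is a $P^\gamma_\delta$-name for some $\gamma<\mu^+$ and $\delta\in\Gamma_\gamma$. Given $\xi\in[\delta,\mu)$, find $\alpha\in\Gamma_\gamma\setminus\delta$ with $\alpha\leq\xi<\alpha^+$. The element $b=\bv{\forall m\ \dot s_\xi(m)\leq\dot h(m)}$ belongs to the completion of $P^\gamma_{\alpha^+}$. If $b\neq0$, then $b$ is $G$-positive for some generic $G$ on $P^\gamma_\alpha$, and by (3) some ultrafilter $U\supseteq G$ catches $(b,\xi)$. But $G$ decides every value of $h$, so $b\in U$ gives $\lim_U\dot s_\xi\leq h$, a contradiction.

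Thus $h$ bounds pointwise only reals $s_\xi$ with $\xi<\delta$. Hence $\{s_\xi:\xi<\mu\}$ is $\mu$-$K$-Lusin and $C_9(\mu,\mu)$ holds, while $C_8(\mu,\mu)$ fails by Lemma \ref{reduction}.
\end{proof}

Using Theorem \ref{main} for $\kappa<\lambda$ and Theorem \ref{diag} for $\kappa=\lambda$, we obtain the following.

\begin{cor}\label{range}
Assume GCH. If $\lambda$ is the successor of a cardinal of uncountable cofinality and $\aleph_1\leq\kappa\leq\lambda$, then in some cofinality preserving extension $\lambda\leq\co$, $C_9(\lambda,\kappa)$ holds and $C_8(\lambda,\kappa)$ fails.
\end{cor}

\section{Comments}\label{sec:5}

\subsection{Other metric spaces}
Nothing changes in our proofs if $\pi$ and $\rho$ take values in the Hilbert cube. Both theorems therefore apply to arbitrary functions from subsets of compact metric spaces into compact metric spaces. The range cannot be an arbitrary complete separable space: by \cite[Theorem 2.2]{pz2}, $C_9(\lambda,\kappa)$ yields a continuous counterexample with values in any Polish space which is not $\sigma$-compact.

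\subsection{Lusin sets and $\lambda'$-sets}
By the result of \cite{pz1} recalled in the introduction, the model of Theorem \ref{main} has neither Lusin sets nor $\lambda'$-sets of cardinality $\co$, although it has a $K$-Lusin set of that cardinality.

\subsection{The remaining cardinals}
Our proofs use Fodor's lemma and a count of names. They do not cover singular $\lambda$, or successors of singular cardinals of countable cofinality. For inaccessible $\lambda$ they cover only $\kappa<\lambda$. In particular, we do not know whether $C_9(\co,\co)$ implies $C_8(\co,\co)$ when $\co$ is singular.

\end{document}
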